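\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Valid}{Valid}
\DeclareMathOperator{\Next}{Next}
\newcommand{\UEOPL}{\ensuremath{\mathsf{UEOPL}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Gross Substitutes Do Not Make Competitive Equilibria Easy\\ Unless Cryptographic Assumptions Fail}
\author{Claude}
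\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A competitive equilibrium with indivisible goods can be found in polynomial time when demand satisfies gross substitutes and utility is linear in money. We show that this tractability does not survive income effects. We reduce Unique End of Potential Line (\UEOPL), in subexponential time, to finding an equilibrium of an explicitly given exchange economy in which each buyer wants one unit of one good and is willing to spend half of her wealth on it. These economies satisfy gross substitutes, and their goods are normal. Cryptographic assumptions from the literature, or a weak exponential-time hypothesis for \UEOPL, then give quasi-polynomial lower bounds on the running time. When willingness to pay is given by an oracle, we prove unconditionally that economies of size $M$ require $M^{\Omega(\log M)}$ demand queries. Our hard economies contain agents who are in debt. If instead every agent of the explicit model starts with a positive amount of money, then an exact equilibrium can be found in polynomial time.
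\end{abstract}

{\small\paragraph{\bf AI usage disclosure.} The results and text of this manuscript were produced by an AI system. The proofs have not been machine-checked.}

\section{Introduction}

The gross substitutes condition of Kelso and Crawford~\cite{KC82} says that an agent who demands a good continues to demand it when the prices of other goods rise. It is the standard condition under which markets with indivisible goods have a \emph{competitive equilibrium}, meaning prices at which every agent receives a bundle that she demands and the market clears. The equilibrium can be approached by repeatedly raising the prices of over-demanded goods, but the number of rounds of this process depends on the magnitude of the prices, rather than on their bit length.

In two important settings the process can be replaced by a polynomial-time algorithm. The first has indivisible goods and utilities that are linear in money~\cite{Mur96,PLW20}. The second has divisible goods, all of which are substitutes for one another~\cite{CPV05,BGH19}.

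Linearity in money rules out \emph{income effects}: what an agent would pay for a house cannot depend on how rich she is. It is known that substitutability still guarantees an equilibrium when income effects are present~\cite{FJJT19,BJKT23}. It is also known that, without substitutability, income effects make even unit-demand markets PPAD-complete~\cite{LQT24}. This leaves the following question, which to our knowledge was open. \emph{Can an equilibrium with indivisible goods and income effects be found in polynomial time when demand satisfies gross substitutes?}

The usual hardness reductions for markets rely on one price pushing another price down, and in the markets that we consider this never happens. Their equilibria come from fixed points of a monotone price update. Recently, Batziou, Fearnley, Hollender and Savani~\cite{BFHS26} found a way to prove time lower bounds for monotone fixed point problems. They solve a \UEOPL instance by a shallow hierarchy of binary searches, each of which guesses many checkpoints at once, and they encode the hierarchy in a monotone function given by a Boolean circuit.

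\paragraph{\bf Our contribution.}
We use their checkpoint idea to answer the question negatively. The economies that we build contain no circuits. Each agent is described by her initial money, the at most four units that she owns, and the one good that she wants. All buyers have the same Cobb--Douglas utility, under which they will pay up to half of their wealth. We prove three results.
\begin{itemize}
\item Finding an equilibrium of such an economy cannot be done in polynomial time, under cryptographic assumptions or under a weak exponential-time hypothesis for \UEOPL. The strongest of these bounds rules out time $M^{o(\log M)}$ on economies of size $M$.
\item If willingness to pay may be any increasing Lipschitz function of wealth, given by an oracle, then every randomized algorithm needs $M^{\Omega(\log M)}$ demand queries. This bound is unconditional.
\item If every agent in a Cobb--Douglas economy starts with a positive amount of money, then an exact equilibrium can be found in polynomial time. So in this model the hardness comes from debt.
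\end{itemize}
We do not prove an upper bound for economies with debt, and we leave open whether the quasi-polynomial lower bounds are tight.

\subsection{Related Work}

\paragraph{Algorithms for substitutes.}
For quasilinear utilities, valuated matroid intersection~\cite{Mur96} gives a polynomial-time algorithm, and Paes Leme and Wong~\cite{PLW20} show that polynomially many aggregate demand queries suffice. For divisible goods, Codenotti, Pemmaraju and Varadarajan~\cite{CPV05} use the ellipsoid method, and Bei, Garg and Hoefer~\cite{BGH19} give an ascending-price algorithm. The algorithms for divisible goods need every commodity, including money, to be a substitute. The Kelso--Crawford condition makes no such requirement of money, since a buyer who keeps her house when its price rises is left with less cash.

\paragraph{Income effects.}
Equilibria of unit-demand markets with income effects were studied by Quinzii~\cite{Qui84} and by Demange and Gale~\cite{DG85}. Fleiner et al.~\cite{FJJT19} prove existence in trading networks under full substitutability, and Baldwin et al.~\cite{BJKT23} prove it under a condition on compensated demand. Lock, Qiu and Teytelboym~\cite{LQT24} prove PPAD-completeness for housing markets with general income effects, where demand need not satisfy gross substitutes. Encoding arithmetic gates by traders is a standard method for proving hardness of markets, see for example~\cite{CDDT09}.

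\paragraph{Monotone fixed points.}
Etessami et al.~\cite{EPRY20} placed the Tarski fixed point problem in PPAD and PLS. Chen et al.~\cite{CGLRY26} proved a quasi-polynomial query lower bound for it. Two devices from their construction reappear here: giving each inner search its own block of values, and running a mirrored copy of each search. Batziou et al.~\cite{BFHS26} combined that construction with multiple checkpoints, extending a one-checkpoint reduction of Fearnley et al.~\cite{FGMS20}. Our positive result uses the recent polynomial-time algorithm of OpenAI for $\ell_\infty$-contractions, as presented by Fearnley~\cite{Fea26}.

\section{Preliminaries}

Logarithms are to base two unless written $\ln$. For $a\le b$ we write $\clip(x,a,b)=\max\{a,\min\{b,x\}\}$.

\paragraph{\bf Economies.}
An \emph{economy} has a set $G$ of indivisible goods and a set of agents. Agent $i$ owns a bundle $e_i\in\Z_{\ge0}^G$ and an amount of money $\mu_i\in\mathbb{Q}$, which is negative if she is in debt. The supply of good $g$ is $n_g=\sum_i e_{i,g}\ge1$. At prices $p\in\R_{\ge0}^G$ her wealth is $w_i(p)=\mu_i+p\cdot e_i$.

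An agent either wants nothing, or wants one unit of one good $g_i$. In the latter case she is a \emph{bidder} for $g_i$, and she has a \emph{bid function} $b_i:\R\to\R_{\ge0}$ that is nondecreasing, $\frac12$-Lipschitz, and zero on $(-\infty,0]$. Her utility for ending with money $z$ is $z$ if she does not have the good. If she has the good, it is the unique $w$ with $w-b_i(w)=z$. Both utilities are continuous and strictly increasing in $z$. She strictly prefers to buy when $p_{g_i}<b_i(w_i(p))$, and strictly prefers not to buy when $p_{g_i}>b_i(w_i(p))$. We call $b_i(w_i(p))$ her \emph{bid}.

Raising the prices of other goods can only raise her bid, so her demand satisfies gross substitutes. Giving her more money can also only raise her bid, so the good is normal.

We call the economy \emph{Cobb--Douglas} if $b_i(w)=\max\{w,0\}/2$ for every bidder. This corresponds to the utility $2^x z$ for $x\in\{0,1\}$ units and money $z\ge0$. Such an economy is given by listing its agents, with numbers in binary.

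\begin{definition}[Competitive equilibrium]
An \emph{equilibrium} consists of prices $p\ge0$ and a set of bidders who buy, such that the following hold.
\begin{enumerate}
\item[(E1)] Each bidder who buys has a bid of at least the price of her good, and each bidder who does not buy has a bid of at most that price.
\item[(E2)] At most $n_g$ bidders buy good $g$, and exactly $n_g$ do so if $p_g>0$.
\end{enumerate}
In an \emph{$\eps$-equilibrium}, the inequalities in (E1) may fail by at most $\eps$.
\end{definition}

Let $\beta_g^k(p)$ be the $k$th largest bid for $g$, or zero if $g$ has fewer than $k$ bidders. The following lemma is proved in Appendix~\ref{app:prices}. Its last part shows that our time lower bounds also apply to approximate equilibria with polynomially many bits of accuracy.

\begin{lemma}\label{lem:prices}
A vector $p\ge0$ is the price vector of an equilibrium if and only if $\beta_g^{n_g+1}(p)\le p_g\le\beta_g^{n_g}(p)$ for every good $g$. Every economy has an equilibrium. A Cobb--Douglas economy of size $M$ has a rational equilibrium of size $\poly(M)$, and for some $\eps=2^{-\poly(M)}$ any $\eps$-equilibrium can be turned into one in polynomial time.
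\end{lemma}

\paragraph{\bf Unique end of potential line.}
A \UEOPL instance~\cite{FGMS20} consists of circuits $S,P:\{0,1\}^m\to\{0,1\}^m$ and $V:\{0,1\}^m\to\{0,\dots,2^n-1\}$, where $P(0^m)=0^m\ne S(0^m)$ and $V(0^m)=0$. An \emph{edge} is a pair $x\ne y$ with $S(x)=y$ and $P(y)=x$. Any of the following is a solution.
\begin{enumerate}
\item[(U1)] A point $x$ with $P(S(x))\ne x$.
\item[(UV1)] An edge along which $V$ does not increase.
\item[(UV2)] A point $x\ne0^m$ with $S(P(x))\ne x$.
\item[(UV3)] Distinct points $x,y$, neither fixed by $S$, with $V(x)=V(y)$ or $V(x)<V(y)<V(S(x))$.
\end{enumerate}

\paragraph{\bf Monotone systems.}
A \emph{linear circuit} is an acyclic circuit over the reals whose gates are inputs, rational constants of either sign, $u+v$, $u/2$, $\max\{u,v\}$, $\min\{u,v\}$ and the negation $-u$. It is \emph{monotone} if it has no negation gates. Multiplication by a positive $k$-bit integer takes $O(k)$ additions.

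\begin{definition}[Monotone system]
A \emph{monotone system} is an integer $A\ge1$ together with a monotone circuit computing $F:\R^D\to\R^D$. A \emph{solution} is a point $x$ with $x_k=\clip(F_k(x),-A,A)$ for all $k$.
\end{definition}

\section{Technical Overview}

All of our time lower bounds come from the following reduction.

\begin{theorem}\label{thm:main}
Given a \UEOPL instance of size $N$ with $n$-bit potentials, and an integer $r\ge2$, we can build in time
\[
\poly(N,r)\cdot2^{O(n/\log r)}
\]
a Cobb--Douglas economy in which each agent owns at most four units. Any equilibrium can be mapped to a solution of the \UEOPL instance, in time polynomial in the sizes of the economy and the equilibrium.
\end{theorem}

Taking $r=2^{\lceil\sqrt n\rceil}$ gives an economy of size $\poly(N)\cdot2^{O(\sqrt n)}$.

\paragraph{\bf A lower bound from an ETH for UEOPL.}
The \emph{weak ETH for \UEOPL}~\cite[Conjecture~3.2]{BFHS26} asserts that there is a constant $c$ for which instances with $N\le n^c$ admit no algorithm with running time $\poly(N)\cdot2^{O(n^{1-\eps})}$, for any $\eps>0$.

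\begin{corollary}
Under the weak ETH for \UEOPL, there is no $\eps\in(0,1]$ for which equilibria of Cobb--Douglas economies of size $M$ can be found in time $M^{O((\log M)^{1-\eps})}$.
\end{corollary}
\begin{proof}
For $N\le n^c$ the reduction runs in time $2^{O(\sqrt n)}$, so $\log M=O(\sqrt n)$. Such an algorithm would therefore solve the \UEOPL instance in time $2^{O(n^{1-\eps/2})}$.
\end{proof}

\paragraph{\bf Cryptographic lower bounds.}
We use the following fact, which combines the reductions in Appendix~K.1 of~\cite{BFHS26} with the hardness results stated in its Appendices~K.2 and~K.4. Under either assumption of Table~\ref{tab:crypto}, there is a polynomial-time sampler that, for security parameter $\lambda$, outputs a \UEOPL instance with $N=\poly(\lambda)$ and $n=O(\log^2\lambda)$. No randomized algorithm with the running time in the second column solves this instance with probability $2/3$ for all large $\lambda$.

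\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}p{0.52\linewidth}p{0.18\linewidth}p{0.20\linewidth}@{}}
\hline
\textbf{Assumption} & \textbf{Ruled out for \UEOPL} & \textbf{Ruled out for equilibria}\\
\hline
Repeated squaring and strong Fiat--Shamir~\cite{EFKP20}, with the parameter $2^{\lfloor\log^2\lambda\rfloor}$ used in~\cite[Appendix~K.2]{BFHS26} & $2^{o(\log^2\lambda)}$ & $M^{o(\log M)}$\\
Polynomially hard LWE, and polynomial hardness of $2^{\lceil\log^2\lambda\rceil}$ iterated squarings~\cite{BCH22}, as in~\cite[Appendix~K.4]{BFHS26} & $\poly(\lambda)$ & $\poly(M)$\\
\hline
\end{tabular}
\caption{Running times excluded by each assumption. Here $M$ is the size of the economy.}
\label{tab:crypto}
\end{table}

\begin{corollary}
Under either assumption of Table~\ref{tab:crypto}, no randomized algorithm with the running time in the third column finds an equilibrium of every Cobb--Douglas economy with probability $2/3$.
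\end{corollary}
\begin{proof}
On the sampled instances the reduction runs in time $\poly(\lambda)$, so $M\le\poly(\lambda)$. Composing it with such an algorithm gives the running time in the second column.
\end{proof}

\paragraph{\bf Demand queries.}
In the oracle model the algorithm knows the endowments and the desired goods. A query names a bidder and a price vector, and returns her exact bid, which in particular determines her demand.

\begin{theorem}\label{thm:query}
A randomized algorithm that finds an equilibrium with probability $2/3$ in every economy with at most $M$ agents and goods, and with $M$-bit endowments, needs $M^{\Omega(\log M)}$ queries.
\end{theorem}

A query for aggregate demand can be simulated by $M$ of these queries, so the bound also holds for aggregate demand oracles.

\paragraph{\bf Economies without debt.}
The last result identifies where the hardness comes from.

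\begin{theorem}\label{thm:easy}
An exact equilibrium of a Cobb--Douglas economy in which $\mu_i>0$ for all $i$ can be found in polynomial time.
\end{theorem}

\subsection{Techniques}

The reduction passes from \UEOPL to a monotone system, and from there to an economy.

\paragraph{\bf Checkpoints.}
Following~\cite{BFHS26}, we traverse a stretch of the line of length $r^j$ by guessing $r$ equally spaced vertices on it, written as the digits of one integer. If some guess is wrong, then traversing one stretch of length $r^{j-1}$ corrects the first wrong digit. This tells us whether the integer should go up or down. A line of length $r^d$ thus becomes $d$ nested one-dimensional searches. We can afford a constant number of copies of the inner search for each outer search, because $d\approx n/\log r$ is small.

\paragraph{\bf Why we need a different encoding.}
The function built in~\cite{BFHS26} is monotone as a whole, but it is computed by a Boolean circuit that uses negation freely. A market can only carry out operations that are monotone one gate at a time. Moreover, prices are continuous, so a search variable can rest between two integers, where the inner search has no meaningful input. We must exclude spurious solutions of this kind.

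\paragraph{\bf Removing negations.}
For any linear circuit $C$, the function $\kappa y+C(y)$ has a monotone circuit when $\kappa$ is large. This is a circuit version of the familiar fact that a Lipschitz function is a difference of increasing functions. It lets the update of a variable depend on that same variable in an arbitrary way.

To read a non-monotone function $\Delta$ of another variable $s^+$, we pass on $\kappa s^++\Delta(s^+)$ and cancel the unwanted term $\kappa s^+$. The cancellation uses a mirrored search, as in~\cite{CGLRY26}, whose result $s^-$ makes $s^++s^-$ a quantity that the reader already knows.

\paragraph{\bf Four staggered copies.}
Each search has four pairs of inner searches, one for each residue modulo four. A pair receives an exact integer whenever the outer variable is at distance less than one from its residue class, and its output is suppressed at all other times. The outer variable then moves according to the linear interpolation of the correct directions. This plays the role of the averaging used in PPAD-hardness proofs~\cite{DGP09}.

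\paragraph{\bf Prices as gates.}
The price of a good is set by its marginal bidders, whose wealth depends on the goods that they own. Ownership gives addition, competition gives maximum and minimum, and debt gives negative constants. Rich buyers take all of the remaining units, so two marginal bidders can set a price that changes the wealth of many owners.

\section{Reducing \UEOPL to Monotone Systems}\label{sec:system}

\paragraph{\bf Timed lines.}
A \emph{timed line} of length $T$ consists of a vertex $v_0\in\{0,1\}^m$ and Boolean circuits $\Valid(v,t)$ and $\Next(v,t)$. We say that $v$ is \emph{valid at time $t$} if $\Valid(v,t)=1$. We require that $v_0$ is valid at time $0$, and that $\Next(v,t)$ is valid at time $t+1$ whenever $v$ is valid at time $t<T$. A solution is either a vertex that is valid at time $T$, or a \emph{collision}, meaning two distinct vertices that are valid at the same time.

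The following lemma is proved in Appendix~\ref{app:line}.

\begin{lemma}\label{lem:line}
Given a \UEOPL instance of size $N$ with $n$-bit potentials, and $T\ge2^{n+1}$, we can build a timed line of length $T$ in time $\poly(N,\log T)$. Its solutions can be mapped to solutions of the \UEOPL instance within the same time.
\end{lemma}

For the rest of this section we fix a timed line of length $T=r^d$, where $r\ge2$ and $d\ge1$. We identify vertices with integers in $\{0,\dots,2^m-1\}$, and we set $B=2^{rm}$ and $A=(2B)^d$.

\paragraph{\bf The search tree.}
We use a tree whose root has level $d$. Each node $\nu$ of level $j>1$ has eight children of level $j-1$, denoted $\nu[c,+]$ and $\nu[c,-]$ for $c\in\{0,1,2,3\}$. The \emph{sign} $\pi_\nu$ of a node is $-1$ for children of the form $[c,-]$, and is $+1$ for all other nodes.

The \emph{addresses} of a node $\nu$ of level $j$ are the integers $0\le q<B^{d-j+1}$. Write $q=Bq'+\ell$ with $0\le\ell<B$. If $\nu$ is not the root, then $q'$ is an address of its parent. The \emph{candidate} at $q$ is $\ell$ if $\pi_\nu=+1$, and is $B-1-\ell$ if $\pi_\nu=-1$. We read a candidate in base $2^m$ as a sequence of vertices $(u_1,\dots,u_r)$, with $u_1$ most significant.

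Each address also has a \emph{task} $(u_0,t_0)$, where $u_0$ is valid at time $t_0$ and $t_0+r^j\le T$. Every address of the root has the task $(v_0,0)$. For an address $q$ whose task has been defined, put $t_i=t_0+ir^{j-1}$. We say that $q$ is \emph{complete} if $u_i$ is valid at time $t_i$ for all $1\le i\le r$. Let $i(q)$ be the first index at which this fails, and let $i(q)=r$ if $q$ is complete. For every child of $\nu$, all of the addresses $Bq+\ell$ with $0\le\ell<B$ have the task $(u_{i(q)-1},t_{i(q)-1})$. This vertex is valid at this time by the choice of $i(q)$.

\paragraph{\bf Directions.}
A \emph{reply} for the address $q$ is a vertex that is valid at time $t_{i(q)}$. For any vertex $h$, define
\[
\dir_\nu(q,h)=\begin{cases}0&\text{if $q$ is complete,}\\ \pi_\nu\cdot\sign(h-u_{i(q)})&\text{otherwise.}\end{cases}
\]
If $q$ is not complete and $h$ is a reply, then $h\ne u_{i(q)}$, and so the direction is nonzero.

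We now give each node a function $\Delta_\nu$ with values in $\{-1,0,1\}$.
\begin{itemize}
\item If $\nu$ has level $1$, then for each address $q$ of $\nu$ we set $\Delta_\nu(q)=\dir_\nu(q,h)$, where $h=\Next(u_{i(q)-1},t_{i(q)-1})$. This vertex $h$ is a reply for $q$.
\item If $\nu$ has a higher level, then for each address $Bq+\ell$ of a child with sign $+1$ we set $\Delta_\nu(Bq+\ell)=\dir_\nu(q,h)$, where $h$ is the last vertex of the candidate $\ell$. If the child's address is complete, then $h$ is a reply for $q$.
\end{itemize}
One value of $\Delta_\nu$ can be computed in polynomial time using at most $dr+1$ evaluations of $\Valid$ and $\Next$.

\paragraph{\bf Circuits.}
The next two lemmas are proved in Appendix~\ref{app:circuits}.

\begin{lemma}\label{lem:tables}
Given a Boolean circuit for $\Delta:\{0,\dots,2^k-1\}\to\{-1,0,1\}$, we can build in polynomial time a linear circuit that agrees with $\Delta$ on those integers. We can also build, in time $\poly(\log A)$, a linear circuit that computes $\dist(y,4\Z)$ for all real $y$ with $|y|\le A+4$.
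\end{lemma}

\begin{lemma}\label{lem:shift}
Let $C(y,x)$ be a linear circuit with a scalar input $y$ and further inputs $x$, in which no negation gate depends on $x$. In polynomial time we can find a power of two $\kappa$ and a monotone circuit that computes $\kappa y+C(y,x)$ for all real $y$ and $x$.
\end{lemma}

We apply both lemmas to each $\Delta_\nu$, and then add multiples of the input so that all nodes use the same $\kappa$. This gives monotone circuits $\Gamma_\nu$ such that
\begin{equation}\label{eq:gamma}
\Gamma_\nu(q)=\kappa q+\Delta_\nu(q)\qquad\text{for every integer $q$ in the domain of $\Delta_\nu$.}
\end{equation}
We make no assumption about the values of $\Gamma_\nu$ at other points.

For each $c\in\{0,1,2,3\}$ we also use linear circuits that compute the following functions on $[-A,A]$:
\[
\tau_c(y)=\dist(y-c+1,4\Z)-1,\qquad \sigma_c(y)=y-\tau_c(y),\qquad \omega_c(y)=\max\{0,1-\dist(y-c,4\Z)\}.
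\]
Let $q$ be an integer with $q\equiv c\pmod 4$. If $|y-q|\le1$, then $\tau_c(y)=y-q$, so $\sigma_c(y)=q$, and also $\omega_c(y)=1-|y-q|$. If $|y-q|<2$, then $\tau_c(y)$ has the same sign as $y-q$.

\subsection{The equations}

Each node $\nu$ has a \emph{search variable} $s_\nu$ and four \emph{rounding variables} $y_{\nu,c}$. The \emph{input} $I_\nu$ of the root is the constant $0$, and the input of each of $\nu[c,+]$ and $\nu[c,-]$ is $y_{\nu,c}$. Define
\[
X_{\nu,c}=\begin{cases}
\Gamma_\nu(y_{\nu,c})-\kappa\sigma_c(s_\nu)&\text{if $\nu$ has level $1$,}\\
\Gamma_\nu(s_{\nu[c,+]})+\kappa s_{\nu[c,-]}-\kappa\bigl(2B\sigma_c(s_\nu)+B-1\bigr)&\text{otherwise,}
\end{cases}
\]
and
\[
H_\nu=\sum_{c=0}^3\clip\bigl(X_{\nu,c},-\omega_c(s_\nu),\omega_c(s_\nu)\bigr).
\]
The equations of the system are
\begin{align}
y_{\nu,c}&=\clip\bigl(y_{\nu,c}-\eta_c\,\tau_c(y_{\nu,c}),\ s_\nu-1,\ s_\nu+1\bigr),\label{eq:round}\\
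s_\nu&=\clip\bigl(s_\nu+\eta_\nu H_\nu,\ BI_\nu,\ BI_\nu+B-1\bigr),\label{eq:search}
\end{align}
where $\eta_c$ and $\eta_\nu$ are positive constants that we now choose.

View $H_\nu$ as a linear circuit whose inputs are $s_\nu$, the outputs of the circuits $\Gamma_\nu$, and the variables $s_{\nu[c,-]}$. Its negation gates depend only on $s_\nu$. So Lemma~\ref{lem:shift}, followed by repeated halving, gives a monotone circuit for $s_\nu+\eta_\nu H_\nu$, where $\eta_\nu$ is the inverse of a power of two. The same argument applies to $y_{\nu,c}-\eta_c\tau_c(y_{\nu,c})$. The bounds in~\eqref{eq:round} and~\eqref{eq:search} are monotone as well. Hence the right-hand sides form a monotone circuit $F$, and our monotone system is $(A,F)$.

A solution of $(A,F)$ satisfies~\eqref{eq:round} and~\eqref{eq:search} exactly, because the additional clipping to $[-A,A]$ has no effect. To see this, work downwards from the root, which we count as depth $1$. The bounds in the equations give $|s_\nu|\le(2B)^k/2$ and $|y_{\nu,c}|\le(2B)^k/2+1\le A$ at depth $k$. The inductive step is the inequality $B((2B)^k/2+1)+B-1\le(2B)^{k+1}/2$.

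We will repeatedly use the following observation. If $x=\clip(x+\eta H,a,b)$ with $\eta>0$, then $a\le x\le b$. Moreover, $H>0$ forces $x=b$, and $H<0$ forces $x=a$.

\paragraph{\bf Correctness.}
Fix a solution of the system. We first show that the rounding variables are exact whenever they are needed.

\begin{lemma}\label{lem:round}
If $q\equiv c\pmod4$ and $|s_\nu-q|<1$, then $y_{\nu,c}=q$.
\end{lemma}
\begin{proof}
Write $y=y_{\nu,c}$. Since $|y-s_\nu|\le1$ we have $|y-q|<2$, so $\tau_c(y)$ has the sign of $y-q$. If $y>q$, then~\eqref{eq:round} forces $y=s_\nu-1<q$. If $y<q$, then it forces $y=s_\nu+1>q$. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that $\nu$ is the root, or that $I_\nu$ is an address of the parent of $\nu$. Then either $s_\nu$ is a complete address of $\nu$ in $[BI_\nu,BI_\nu+B-1]$, or we can find a collision.
\end{lemma}
\begin{proof}
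We use induction on the level of $\nu$. Write $s=s_\nu$ and $J=[BI_\nu,BI_\nu+B-1]$, so that $s\in J$. Let $Q$ be the set of integers $q$ with $|s-q|<1$. It consists of one integer or of two consecutive integers. These lie in $J$, so they are addresses of $\nu$ with the same task.

\emph{Step 1: evaluating $H_\nu$.} If no element of $Q$ has residue $c$, then $\omega_c(s)=0$, and the term of $H_\nu$ with index $c$ is zero. Now let $q\in Q$ have residue $c$. Then $\omega_c(s)=1-|s-q|$ and $\sigma_c(s)=q$, and Lemma~\ref{lem:round} gives $y_{\nu,c}=q$. We claim that we can find either a collision, or a reply $h_q$ for $q$ such that $X_{\nu,c}=\dir_\nu(q,h_q)$.

At level $1$, equation~\eqref{eq:gamma} gives $X_{\nu,c}=\Delta_\nu(q)$, and the claim follows.

At a higher level, both $\nu[c,+]$ and $\nu[c,-]$ have input $q$. By induction, either we find a collision, or their search variables are complete addresses $Bq+\ell^+$ and $Bq+\ell^-$. Their candidates are $\ell^+$ and $B-1-\ell^-$, and they have the same task. If these candidates differ, then they differ in some entry, and the two entries form a collision. Otherwise the two search variables sum to $2Bq+B-1$, and~\eqref{eq:gamma} gives $X_{\nu,c}=\Delta_\nu(Bq+\ell^+)$. The claim follows, because the address $Bq+\ell^+$ is complete.

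So, unless we have found a collision,
\begin{equation}\label{eq:interp}
H_\nu=\sum_{q\in Q}(1-|s-q|)\cdot\dir_\nu(q,h_q).
\end{equation}

\emph{Step 2: the directions have a common target.} For each $1\le i\le r$, collect the vertices that are valid at time $t_i$ from among the $i$th entries of the candidates at $Q$ and the replies $h_q$. If two distinct vertices are collected for one index $i$, then we have a collision. Otherwise, let $a^*$ be the candidate whose $i$th entry is the vertex collected for $i$, or zero if there is none. Let $q^*\in J$ be the address whose candidate is $a^*$.

We claim that $\dir_\nu(q,h_q)=\sign(q^*-q)$ for each $q\in Q$. If $q$ is complete, then its candidate is $a^*$, and both sides are zero. Otherwise its candidate $a$ agrees with $a^*$ before position $i(q)$. At that position $a^*$ has the entry $h_q$, which differs from $u_{i(q)}$. Therefore $\sign(a^*-a)=\sign(h_q-u_{i(q)})$, and the claim follows from $q^*-q=\pi_\nu(a^*-a)$.

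\emph{Step 3: the search variable is at the target.} Suppose that $s<q^*$. Then every $q\in Q$ satisfies $q\le q^*$, and $\lfloor s\rfloor\in Q$ is smaller than $q^*$. So~\eqref{eq:interp} gives $H_\nu>0$. By~\eqref{eq:search}, $s$ is then the upper endpoint of $J$, which contradicts $s<q^*\in J$. The case $s>q^*$ is symmetric. Hence $s=q^*$ and $\dir_\nu(s,h_s)=0$. Since $h_s$ is a reply, the address $s$ is complete.
\end{proof}

\begin{theorem}\label{thm:system}
Given a timed line of length $r^d$ and size $N'$, we can build a monotone system in time $\poly(N',r,d)\cdot8^d$. Any solution of the system can be mapped to a solution of the line, in time polynomial in the sizes of the system and the solution.
\end{theorem}
\begin{proof}
The tree has fewer than $8^d$ nodes, and addresses have at most $drm$ bits. By Lemmas~\ref{lem:tables} and~\ref{lem:shift}, the circuits of each node can be built in time $\poly(N',r,d)$. Given a solution, we apply Lemma~\ref{lem:sound} to the root. Its proof visits each node at most once, and does a polynomial amount of work there. It returns a collision, or a complete address of the root, whose last vertex is valid at time $r^d$.
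\end{proof}

\section{Reducing Monotone Systems to Economies}\label{sec:market}

Let $(A,F)$ be a monotone system. For each $k$ we append to the circuit the gates
\[
x_k'=\min\{F_k,A\}\qquad\text{and}\qquad x_k=\max\{x'_k,-A\},
\]
and we identify the second of these with the $k$th input. Let $R\ge A$ be an integer that bounds the absolute value of every gate whenever the inputs lie in $[-A,A]^D$. A gate can at most double the largest absolute value among its inputs, so we can compute such an $R$ with polynomially many bits.

\paragraph{\bf The economy.}
There is one good for each gate, and the price $p_g$ represents the value $p_g-R$. Each good has the \emph{marginal bidders} listed below. All bidders are Cobb--Douglas.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\hline
\textbf{Gate}&\textbf{Marginal bidders}&\textbf{Money of each}&\textbf{Bids}\\
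\hline
constant $a$&two, owning nothing&$2(a+R)$&$a+R$\\
$u+v$&two, each owning two units of $u$ and two of $v$&$-2R$&$\max\{p_u+p_v-R,0\}$\\
$u/2$&two, each owning one unit of $u$&$R$&$(p_u+R)/2$\\
$\max$ or $\min$&two owning two units of $u$ each, and&$0$&$p_u,p_u$\\
of $u,v$&two owning two units of $v$ each&$0$&$p_v,p_v$\\
\hline
\end{tabular}
\end{center}

Each good also has a seller, who owns three units of it, has no money, and wants nothing. This fixes the supplies, and ensures that $n_g\ge3$. Let $k_g=3$ if $g$ is a minimum gate, and $k_g=1$ otherwise. Finally, good $g$ has $n_g-k_g$ \emph{rich bidders}, who own no goods and have money $4R$, so that they always bid $2R$.

The number of agents is linear in the number of gates, and no agent owns more than four units.

\paragraph{\bf Correctness.}
Let $\phi_g(p)$ be the $k_g$th largest marginal bid for $g$. The marginal bidders come in identical pairs and $k_g$ is odd, so this is also the $(k_g+1)$th largest marginal bid. For maximum and minimum gates it equals $\max\{p_u,p_v\}$ and $\min\{p_u,p_v\}$, respectively. For the other gates it is the bid shown in the table.

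\begin{lemma}\label{lem:gate}
If $p$ is an equilibrium price vector and $\phi_g(p)\le2R$, then $p_g=\phi_g(p)$.
\end{lemma}
\begin{proof}
At most $(n_g-k_g)+(k_g-1)=n_g-1$ bids exceed $\phi_g(p)$, so $\beta^{n_g}_g(p)\le\phi_g(p)$. At least $(n_g-k_g)+(k_g+1)=n_g+1$ bids are at least $\phi_g(p)$, so $\beta_g^{n_g+1}(p)\ge\phi_g(p)$. The result follows from Lemma~\ref{lem:prices}.
\end{proof}

\begin{theorem}\label{thm:market}
If $p$ is an equilibrium price vector, then the values $p_{x_k}-R$ form a solution of $(A,F)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gate}, every constant gate has its intended price. Whatever the price of $F_k$ is, we have $\phi_{x'_k}(p)\le R+A\le2R$, and so $p_{x'_k}=\min\{p_{F_k},R+A\}$. It then follows in the same way that $p_{x_k}=\max\{p_{x'_k},R-A\}$. Thus the point $x$ with coordinates $p_{x_k}-R$ satisfies
\[
x_k=\clip(p_{F_k}-R,-A,A),
\]
and in particular it lies in $[-A,A]^D$.

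Now consider the gates of $F$ in topological order. Suppose that the prices of the inputs of $g$ represent their values at $x$, and let $a\in[-R,R]$ be the value of $g$ at $x$. The table shows that $\phi_g(p)=a+R$, where for an addition gate we use $a+R\ge0$. Since $a+R\le2R$, Lemma~\ref{lem:gate} gives $p_g=a+R$. Hence $p_{F_k}-R=F_k(x)$ for all $k$, and $x$ is a solution.
\end{proof}

The proof also shows that every agent has nonnegative wealth in every equilibrium, so the utility of negative money plays no role.

\paragraph{\bf Proof of the main theorem.}
Set $d=\lceil(n+1)/\log r\rceil$, so that $r^d\ge2^{n+1}$. Lemma~\ref{lem:line} produces a timed line of length $r^d$. Theorem~\ref{thm:system} turns it into a monotone system in time $\poly(N,r)\cdot8^d=\poly(N,r)\cdot2^{O(n/\log r)}$, and the construction above turns that system into an economy in polynomial time. An equilibrium is mapped back through Theorem~\ref{thm:market}, Theorem~\ref{thm:system} and Lemma~\ref{lem:line}. This proves Theorem~\ref{thm:main}.

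\paragraph{\bf Two variants.}
The time lower bounds also hold if each unit is a separate good with its own price, and each bidder is indifferent between the units of her type. Indeed, a unit that costs more than another unit of its type has a positive price and is not demanded, so in equilibrium all units of a type have the same price.

The debts can also be replaced by a common subsistence level. Give every agent $2R$ more money, and replace the money $z$ by $z-2R$ in every utility function. Then nobody is in debt, and no bid changes.

\section{The Query Lower Bound}

We now prove Theorem~\ref{thm:query}. Fix $d$, and let $r=2^d$, $T=r^d=2^{d^2}$ and $m=d^2+2$. Let $v_0=0^m$, and choose $v_1,\dots,v_T\in\{0,1\}^m$ independently and uniformly at random. Declare $v_t$ to be the only vertex that is valid at time $t$. For $t<T$, let $\Next(v,t)$ be $v_{t+1}$ if $v=v_t$, and let it be $0^m$ in all other cases. This is a timed line without collisions.

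\begin{lemma}\label{lem:blackbox}
An algorithm that makes fewer than $T$ calls to $\Valid$ and $\Next$ outputs $v_T$ with probability at most $1/4$.
\end{lemma}
\begin{proof}
Fix the random choices of the algorithm. Consider a modified run in which the $k$th call, with arguments $(v,t)$, is answered truthfully if $t<k$, and is answered with zero otherwise. In this run the first $k$ answers depend only on $v_1,\dots,v_k$. So if the $k$th call has $t\ge k$, then $v=v_t$ with probability $2^{-m}$. Likewise the output equals $v_T$ with probability $2^{-m}$. If none of these at most $T$ events occurs, then the real run coincides with the modified run and fails. Finally, $T2^{-m}=1/4$.
\end{proof}

\paragraph{\bf Hiding the line in bid functions.}
The construction in Section~\ref{sec:system} depends on the line only through the functions $\Gamma_\nu$, and its correctness uses only~\eqref{eq:gamma}. Extend $\Delta_\nu$ by zero to all other integers, and let $\bar\Delta_\nu:\R\to[-1,1]$ be its linear interpolation. We now take $\kappa=4$ and
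\[
\Gamma_\nu(y)=4y+\bar\Delta_\nu(y),
\]
and we treat each use of $\Gamma_\nu$ as a single gate. All slopes of $\Gamma_\nu$ lie in $[2,6]$. Since $|\Gamma_\nu(y)|\le4|y|+1$, the bound $R$ of Section~\ref{sec:market} can be chosen independently of the line, and it still has polynomially many bits.

A gate $g=\Gamma_\nu(u)$ has $k_g=1$ and two marginal bidders. Each of them owns twelve units of $u$, has no money, and has the bid function
\[
b(w)=\max\{0,\ R+\Gamma_\nu(w/12-R)\}.
\]
This function is nondecreasing and $\frac12$-Lipschitz, and it is zero for $w\le0$. The resulting bid is $\max\{0,R+\Gamma_\nu(p_u-R)\}$, so Lemma~\ref{lem:gate} and Theorem~\ref{thm:market} hold with the same proofs.

The economy has an equilibrium by Lemma~\ref{lem:prices}. Since the line has no collisions, Lemma~\ref{lem:sound} shows that $v_T$ can be read from the price of the search variable of the root, in any equilibrium.

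The agents, endowments and desired goods depend only on $d$, and they can be written down using $2^{O(d)}$ bits. A query is answered by evaluating some $\Delta_\nu$ at no more than two integers, which takes at most $2(dr+1)$ calls to $\Valid$ and $\Next$. By Lemma~\ref{lem:blackbox}, an algorithm that succeeds with probability $2/3$ must therefore make at least
\[
\frac{T}{2(dr+1)}=2^{d^2-O(d)}
\]
queries. Given $M$, we take the largest $d$ for which the economy fits the bounds of the theorem. Then $d=\Omega(\log M)$, which proves Theorem~\ref{thm:query}.

\section{Economies Without Debt}

We now prove Theorem~\ref{thm:easy}, using the following result of OpenAI, in the form given in~\cite[Theorem~4.1]{Fea26}. Given query access to a map $f:[0,1]^k\to[0,1]^k$ that is a $(1-\gamma)$-contraction in the $\ell_\infty$ norm, one can find a point $x$ with $\|f(x)-x\|_\infty\le\eps$ in time polynomial in $k$, $\log(1/\gamma)$ and $\log(1/\eps)$.

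\paragraph{\bf The price map.}
Let $\mu=\min_i\mu_i>0$, let $\Omega=\sum_i\mu_i$, and let $U=\sum_gn_g$. Define $\Phi_g(p)=\beta_g^{n_g+1}(p)$. By Lemma~\ref{lem:prices} it suffices to find a fixed point of $\Phi$.

If $g$ has at most $n_g$ bidders, then $\Phi_g$ is identically zero, so we fix $p_g=0$ and drop this coordinate. For every remaining good we have $\Phi_g(p)\ge\mu/2$. Let $K=[\mu/2,2\Omega]$ and $\Psi_g=\min\{\Phi_g,2\Omega\}$, so that $\Psi$ maps the box with sides $K$ to itself.

A fixed point $p$ of $\Psi$ satisfies $p\le\Phi(p)$. Inequality~\eqref{eq:budget} of Appendix~\ref{app:prices} then gives $\sum_gn_gp_g\le\Omega$. So no coordinate of $p$ equals $2\Omega$, and $p$ is a fixed point of $\Phi$.

\paragraph{\bf Contraction in logarithmic prices.}
Inside the box, every agent has wealth at most $3\Omega U$. Put $\gamma=\mu/(3\Omega U)$. Regard the natural logarithm of the bid of agent $i$ as a function of the natural logarithms of the prices. Its gradient has $\ell_1$ norm
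\[
\frac{p\cdot e_i}{\mu_i+p\cdot e_i}\le1-\gamma.
\]
Taking order statistics, or a minimum with a constant, does not increase an $\ell_\infty$-Lipschitz constant. So $\Psi$ is a $(1-\gamma)$-contraction in logarithmic coordinates, and it has a unique fixed point $p^*$. Once the order of the bids at $p^*$ is fixed, $p^*$ is the only solution of a system of linear equations and inequalities of polynomial size. Hence it is rational and has polynomial size.

\paragraph{\bf Rational arithmetic.}
We replace the exponential function by a piecewise-linear approximation. Let $\rho=\ln(4\Omega/\mu)>1$. On a dyadic grid of width $h$ in $[0,1]$, take rational approximations of $(\mu/2)e^{\rho x}$ that have relative error at most $h^2$ and are exact at both endpoints. Let $E:[0,1]\to K$ be their linear interpolation. On each cell the derivative of $\ln E$ is $\rho\,(1\pm O(\rho h))$. We choose $h=\Theta(\gamma/\rho)$ small enough that this derivative lies in $[(1-\gamma/4)\rho,(1+\gamma/4)\rho]$.

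Both $E$ and $E^{-1}$ can be evaluated exactly at rational points in polynomial time, the latter by binary search over the grid. Applying them coordinate-wise, the map $f=E^{-1}\circ\Psi\circ E$ has $\ell_\infty$-Lipschitz constant at most
\[
(1-\gamma)\,\frac{1+\gamma/4}{1-\gamma/4}\le1-\gamma/2.
\]
A point with $\|f(x)-x\|_\infty\le\eps$ is within $2\eps/\gamma$ of the fixed point of $f$. So the contraction algorithm approximates $p^*$ to any polynomial number of bits in polynomial time, and continued fractions then recover $p^*$ exactly. This proves Theorem~\ref{thm:easy}.

\appendix

\section{Proof of Lemma~\ref{lem:prices}}\label{app:prices}

\begin{proof}
By (E1), the buyers of $g$ must include all bidders whose bid exceeds $p_g$, and may include any of those whose bid equals $p_g$. They can be chosen to satisfy (E2) exactly when two conditions hold: at most $n_g$ bids exceed $p_g$, and either $p_g=0$ or at least $n_g$ bids are at least $p_g$. These conditions are $\beta_g^{n_g+1}(p)\le p_g$ and $p_g\le\beta_g^{n_g}(p)$.

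For existence, let $\Phi_g(p)=\beta_g^{n_g+1}(p)$ and $\Omega=\sum_i\max\{\mu_i,0\}$. The bids for $g$ sum to at least $n_g\Phi_g(p)$, and every bid function satisfies $b_i(w)\le\max\{w,0\}/2$. Therefore
\begin{equation}\label{eq:budget}
\sum_gn_g\Phi_g(p)\le\frac12\Bigl(\Omega+\sum_gn_gp_g\Bigr).
\end{equation}
So the continuous map $\Phi$ sends the polytope $\{p\ge0:\sum_gn_gp_g\le\Omega\}$ to itself. By Brouwer's theorem it has a fixed point, which is an equilibrium price vector by the first part.

Finally, consider an $\eps$-equilibrium of a Cobb--Douglas economy. Fix its set of buyers, require that every good with unsold units has price zero, and fix for each agent whether her wealth is nonnegative or nonpositive. Every bid is now an affine function of $p$. Consider the linear program that minimizes $\delta\ge0$ over $p\ge0$, subject to these constraints and to (E1) holding up to $\delta$. It has size $\poly(M)$, and its optimum is at most $\eps$. A nonzero optimum is at least $2^{-\poly(M)}$. So for smaller $\eps$ the optimum is zero, and solving the program gives an exact equilibrium of polynomial size. Taking $\eps=0$ shows that such an equilibrium exists.
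\end{proof}

\section{Proof of Lemma~\ref{lem:line}}\label{app:line}

\begin{proof}
We use~\cite[Lemma~17]{FGMS20}, in the form stated in~\cite[Lemma~4.1]{BFHS26}. It reduces the given instance in polynomial time to an instance $(S,P,V)$ in which $V$ increases by exactly one along every edge, and in which a point is a (U1) solution if and only if its potential is $T_0=2^{n+1}-1$.

Call $v$ \emph{isolated} if $S(v)=P(v)=v$. Declare $v$ to be valid at time $t$ if it is not isolated and $V(v)=\min\{t,T_0\}$. Let $\Next(v,t)=S(v)$ for $t<T_0$, and let $\Next(v,t)=v$ otherwise. The all-zero vertex is valid at time $0$.

Suppose that $v$ is valid at time $t<T_0$. Then $v$ is not a (U1) solution, so $P(S(v))=v$. We must have $S(v)\ne v$, since otherwise $v$ would be isolated. So $(v,S(v))$ is an edge, and $S(v)$ is a non-isolated point with potential $t+1$. For $t\ge T_0$ the requirement on $\Next$ is immediate. Hence we have a timed line.

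A vertex that is valid at a time $t\ge T_0$ is a (U1) solution. A collision at a time $t<T_0$ consists of two distinct points with the same potential, neither fixed by $S$, and so it is a (UV3) solution.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:tables} and~\ref{lem:shift}}\label{app:circuits}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
The leading bit of an integer $y\in\{0,\dots,2^k-1\}$ is $\clip(y-2^{k-1}+1,0,1)$. Subtracting $2^{k-1}$ times this bit and repeating extracts all of the bits. We then simulate AND, OR and NOT by $\min$, $\max$ and $1-u$, and we output the bit that indicates $\Delta=1$ minus the bit that indicates $\Delta=-1$.

For the second claim we use repeated folding, as in~\cite{Tel16}. Choose $k\ge2$ with $2^k\ge A+4$, and replace $y$ by $\max\{y,-y\}\in[0,2^k]$. For $i=k,k-1,\dots,2$, replace $y$ by $\min\{y,2^i-y\}$. This step maps $[0,2^i]$ into $[0,2^{i-1}]$ and preserves the distance to $4\Z$. The final value lies in $[0,2]$, so it equals that distance.
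\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Number the gates $g_1,\dots,g_s$ in topological order, with the output last. We build a monotone circuit containing a gate for $2^iy+g_i$ for every $i$, and a gate for $2^iy-g_i$ whenever $g_i$ does not depend on $x$. The coefficient of $y$ in any such expression can be raised by adding a positive integer multiple of $y$. So when we reach $g_i$, the expressions for its inputs are available with any of the coefficients $2^{i-1}$, $2^i$ and $2^{i+1}$.
\begin{itemize}
\item If $g_i$ is the input $y$, then both expressions are positive multiples of $y$. If it is a constant, then we add the constant or its negative to $2^iy$. If it is one of the inputs $x$, then we add it to $2^iy$.
\item If $g_i=u+v$, then $2^iy\pm g_i=(2^{i-1}y\pm u)+(2^{i-1}y\pm v)$.
\item If $g_i=u/2$, then $2^iy\pm g_i=(2^{i+1}y\pm u)/2$.
\item If $g_i=\max\{u,v\}$, then $2^iy+g_i=\max\{2^iy+u,2^iy+v\}$ and $2^iy-g_i=\min\{2^iy-u,2^iy-v\}$. Minimum gates are symmetric.
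\item If $g_i=-u$, then $u$ does not depend on $x$, and $2^iy\pm g_i=2^iy\mp u$.
\end{itemize}
Each step adds $O(s)$ gates, and we take $\kappa=2^s$.
\end{proof}

\end{document}
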